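\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem*{maincopy}{Theorem~\ref{theo:main}}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\VC}{\mathsf{VC}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\upset}[1]{\langle #1\rangle}
\newcommand{\rest}[2]{{#1}\vert_{#2}}
\newcommand{\defeq}{\coloneqq}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The sunflower lemma for small VC-dimension]{A Short Proof of the Sunflower Lemma for Set Systems with Small VC-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

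\begin{document}

\begin{abstract}
An $r$-sunflower consists of $r$ distinct sets whose pairwise intersections all coincide. Balogh, Bernshteyn, Delcourt, Ferber, and Pham showed that one can be found among any $(Cr(\log d+\log^\ast\ell))^\ell$ sets of size at most $\ell$ that form a family of VC-dimension at most $d$, where $d\geq 2$. We give a short proof of their theorem, with $C=40$, from the Sauer--Shelah lemma and Jensen's inequality. In place of the Park--Pham theorem and the counting of minimum fragments, we order the family and use a three-line estimate for the first member contained in a random set. One further lemma removes the term $\log^\ast\ell$, which recovers a recent result of Shangguan.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\log$ has base $2$, ground sets are finite, and $d$, $\ell$, $r$ are positive integers. An \textbf{$r$-sunflower} is a collection of $r$ distinct sets whose pairwise intersections all coincide, and a set system is \textbf{$\ell$-bounded} if none of its members has more than $\ell$ elements. The sunflower conjecture of Erd\H{o}s and Rado \cite{ER60} asks for a bound on $|\cH|^{1/\ell}$, in terms of $r$ alone, for $\ell$-bounded systems $\cH$ without $r$-sunflowers. The method of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ21}, as refined by Rao \cite{Rao20} and by Bell, Chueluecha, and Warnke \cite{BCW21}, shows that for $\ell\geq 2$ such systems satisfy
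\begin{equation}\label{eq:BCW}
    |\cH|^{1/\ell}\,=\,O(r\log\ell).
\end{equation}

The \textbf{trace} of $\cH$ on a set $U$ is $\rest{\cH}{U}\defeq\{A\cap U: A\in\cH\}$. We call $U$ \textbf{shattered} if all its subsets belong to $\rest{\cH}{U}$, and the \textbf{VC-dimension} $\VC(\cH)$ is the largest size of a shattered set. Fox, Pach, and Suk \cite{FPS23} were the first to study sunflowers under a restriction on $\VC(\cH)$. Their bound was greatly improved by the following theorem, in which $\log^\ast\ell$ counts the applications of $\log$ needed to bring $\ell$ down to at most $1$. Our purpose is to give it a simpler proof, which also supplies the explicit constant.

\begin{theo}[{Balogh--Bernshteyn--Delcourt--Ferber--Pham \cite[Theorem 1.2]{BBDFP24}}]\label{theo:main}
Let $d\geq 2$. Every $\ell$-bounded set system $\cH$ with $\VC(\cH)\leq d$ and
\[
    |\cH|^{1/\ell}\,\geq\,40\,r(\log d+\log^\ast\ell)
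\]
contains an $r$-sunflower.
\end{theo}

Ge, Wang, Xu, and Zhao \cite{GWXZ26} later found a short argument for the bound $O(rd)$. This is independent of $\ell$, but does not give Theorem~\ref{theo:main} when $d$ is large. Shangguan then improved both results. Our argument yields his bound too, at the cost of one more lemma.

\begin{theo}[{Shangguan \cite[Corollary 5.1]{Sha26}, with an explicit constant}]\label{theo:nostar}
Every $\ell$-bounded set system $\cH$ with $\VC(\cH)\leq d$ and $|\cH|^{1/\ell}\geq 40\,r\log(2d)$ contains an $r$-sunflower.
\end{theo}

Costa and Della Fiore \cite{CD26} report that a preprint of OpenAI, which we have not seen, proves the Erd\H{o}s--Rado conjecture using the asymptotic spectrum of tensors. The conjecture allows any dependence on $r$, whereas the two theorems above are linear in $r$.

To describe the proof, let $\cH$ be a set system on a ground set $X$. We write $\upset{\cH}$ for the collection of subsets of $X$ that contain a member of $\cH$, and $W\sim X_p$ for a random set that contains each point of $X$ independently with probability $p$. A random set $S$ is \textbf{$q$-spread} if $\P[T\subseteq S]\leq q^{|T|}$ for all $T\subseteq X$. A \emph{random member} of $\cH$ may have any distribution. For $x\geq 0$, put
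\[
    \phi(x)\,\defeq\,\tfrac12\min\{x,\ d\log(1+x)\},
\]
and let $\phi^t$ be the $t$-th iterate of $\phi$, with $\phi^0(x)=x$.

\begin{theo}[Spread lemma for bounded VC-dimension]\label{theo:spread}
Let $0<q\leq 1/4$, and let $S$ be a $q$-spread random member of a set system $\cH$ on $X$ with $\VC(\cH)\leq d$. If $t\geq 0$ and $W_1,\ldots,W_t\sim X_{4q}$ are independent, then
\[
    \P\bigl[W_1\cup\dots\cup W_t\notin\upset{\cH}\bigr]\,\leq\,\phi^t(\E|S|).
\]
\end{theo}

The proofs in \cite{BBDFP24} and \cite{Sha26} both have two stages. The first shrinks the sets to a size polynomial in $d$. It double counts minimum fragments, using the intersection of all members contained in a given set, and then deals separately with the fragments that remain large. The second stage quotes the Park--Pham theorem \cite{PP24} in the form due to Bell \cite{Bel23}.

Here a single step does the work of both stages. We list the members of $\cH$ by size, take the first one contained in $S\cup W$, and keep its part outside $W$. This reduces the expected size from $x$ to at most $\phi(x)$, however large or small $x$ is. No sets are discarded, so there are no error terms to carry through the induction. No threshold theorem is quoted either: since $\phi(x)\leq x/2$, the usual spread lemma and \eqref{eq:BCW} are proved along the way.

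Several ingredients come from earlier work. Replacing $S$ by a member inside $S\cup W$ is the basic move of \cite{ALWZ21,FKNP21,PP24}. Rao \cite{Rao20} measured progress by the expected size of the uncovered part, and the weight $p^{-|A\cap B|}$ used below also drives the second moment proof of Mossel, Niles-Weed, Sun, and Zadik \cite{MNSZ22}. Counting the traces on a small set by the Sauer--Shelah lemma, and the resulting recursion $\ell\mapsto O(d\log\ell)$, are due to \cite{BBDFP24}. Selecting the first satisfied term of a list is a familiar device in the study of random restrictions; see, e.g., \cite{LWZ20}. Our contribution is its use in Lemmas~\ref{lemma:first} and~\ref{lemma:shrink}. We bypass, and do not reprove, the expectation-threshold theorems of \cite{BBDFP24,Sha26}.

We prove Theorem~\ref{theo:spread} in \S\ref{sec:spread} and deduce Theorem~\ref{theo:main} in \S\ref{sec:main}. The additional estimate in \S\ref{sec:nostar} is needed only for Theorem~\ref{theo:nostar}.

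\section{A spread lemma in low dimension: Proof of Theorem~\ref{theo:spread}}\label{sec:spread}

\subsection{Preliminaries}

Passing to a subfamily or to a trace cannot increase the VC-dimension. We quote one classical result.

\begin{lemma}[Sauer--Shelah lemma \cite{Sau72,She72,VC71}]
If $\VC(\cH)\leq d$, then for every set $U$ we have $\bigl|\rest{\cH}{U}\bigr|\leq\sum_{i=0}^d\binom{|U|}{i}\leq(1+|U|)^d$.
\end{lemma}

If $S$ is a $q$-spread random member of such a system, then $\P[S\cap U=T]\leq q^{|T|}$ for each $T\in\rest{\cH}{U}$. Hence, for every fixed set $U$,
\begin{equation}\label{eq:trace}
    \E\,q^{-|S\cap U|}\,\leq\,\bigl|\rest{\cH}{U}\bigr|\,\leq\,\min\bigl\{2^{|U|},\,(1+|U|)^d\bigr\}\,=\,4^{\phi(|U|)}.
\end{equation}

\subsection{An ordering argument}

In this subsection $\cH$ is an arbitrary set system on $X$, and $W\sim X_p$ with $0<p\leq 1$. Given a linear order on $\cH$, let $\first(Y)$ be the first member of $\cH$ contained in $Y$. If there is none, then $\first(Y)$ is undefined and every statement $\first(Y)=B$ is false.

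\begin{lemma}\label{lemma:first}
For every linear order on $\cH$ and all $A$, $B\in\cH$,
\[
    \P[\first(A\cup W)=B]\,\leq\,p^{-|A\cap B|}\,\P[\first(W)=B].
\]
\end{lemma}
\begin{proof}
Let $T\defeq A\cap B$. If $\first(A\cup W)=B$, then $B\subseteq T\cup W\subseteq A\cup W$, and so $\first(T\cup W)=B$. But $T\cup W$ is distributed as $W$ conditioned on the event $T\subseteq W$, which has probability $p^{|T|}$.
\end{proof}

\begin{lemma}\label{lemma:shrink}
Let $S$ be a random member of $\cH$, independent of $W$, and let $f\colon\cH\to\mathbb{R}$ satisfy
\[
    \E\,(4/p)^{|S\cap B|}\,\leq\,4^{f(B)}\qquad\text{for all }B\in\cH.
\]
Order $\cH$ so that $f$ is nondecreasing, and put $F\defeq\first(S\cup W)\setminus W$. Then $F\subseteq S$ and $\E|F|\leq\E f(S)$.
\end{lemma}
\begin{proof}
Write $S'\defeq\first(S\cup W)$. Since $S$ is itself contained in $S\cup W$, the set $S'$ exists and $f(S')\leq f(S)$. Also $F\subseteq S\cap S'$. By Lemma~\ref{lemma:first},
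\begin{align*}
    \E\,4^{|F|-f(S)}\,\leq\,\E\,4^{|S\cap S'|-f(S')}
    \,&=\,\sum_{A,B\in\cH}\P[S=A]\;\P[\first(A\cup W)=B]\;4^{|A\cap B|-f(B)}\\
    &\leq\,\sum_{B\in\cH}\P[\first(W)=B]\;4^{-f(B)}\;\E\,(4/p)^{|S\cap B|}\,\leq\,1,
\end{align*}
because the events $\first(W)=B$ are disjoint. Jensen's inequality gives $\E[|F|-f(S)]\leq 0$.
\end{proof}

Conditioning on $W$ does not change the distribution of $S$, and $F\subseteq S$. This allows the step to be repeated:

\begin{obs}\label{obs:repeat}
If $S$ is $q$-spread, then, conditionally on any value of $W$, the set $F$ is a $q$-spread random member of $\rest{\cH}{X\setminus W}$. If a set $Y$ contains a member of this trace, then $W\cup Y\in\upset{\cH}$.
\end{obs}

\subsection{Induction on $t$}

\begin{proof}[Proof of Theorem~\ref{theo:spread}]
For $t=0$, either $\varnothing\in\cH$ and the probability is $0$, or $\E|S|\geq 1$. Let $t\geq 1$. The function $\phi$ is increasing and concave, and therefore so are its iterates. By \eqref{eq:trace}, Lemma~\ref{lemma:shrink} applies with $p=4q$, $W=W_1$, and $f(B)=\phi(|B|)$, where we take $S$ independent of $W_1,\ldots,W_t$. It gives a set $F$ with
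\[
    \E|F|\,\leq\,\E\,\phi(|S|)\,\leq\,\phi(\E|S|).
\]
Condition on $W_1$. By Observation~\ref{obs:repeat}, the inductive hypothesis applies to $F$, the system $\rest{\cH}{X\setminus W_1}$ on $X$, and the sets $W_2,\ldots,W_t$. Averaging over $W_1$, we get
\[
    \P\bigl[W_1\cup\dots\cup W_t\notin\upset{\cH}\bigr]
    \,\leq\,\E\,\phi^{t-1}\bigl(\E\bigl[|F|\bigm|W_1\bigr]\bigr)
    \,\leq\,\phi^{t-1}(\E|F|)\,\leq\,\phi^t(\E|S|).\qedhere
\]
\end{proof}

\section{From spread sets to sunflowers: Proof of Theorem~\ref{theo:main}}\label{sec:main}

The next reduction is standard \cite{ALWZ21,Rao20}. Averaging over $2r$ color classes is an idea of Bell, Chueluecha, and Warnke \cite{BCW21}.

\begin{lemma}\label{lemma:reduce}
Let $0<q<1$, and let $\cH$ be an $\ell$-bounded set system with $\VC(\cH)\leq d$, $|\cH|>q^{-\ell}$, and no $r$-sunflower. Then some $\ell$-bounded system $\cG$ with $\VC(\cG)\leq d$, on a ground set $X$, has a $q$-spread random member and satisfies
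\begin{equation}\label{eq:miss}
    \P[W\notin\upset{\cG}]\,>\,1/2\qquad\text{whenever $W\sim X_p$ and $p\leq 1/(2r)$}.
\end{equation}
\end{lemma}
\begin{proof}
Enlarge each member of $\cH$ to size $\ell$ with new points, using each new point only once, and let $X$ be the resulting ground set. Pairwise intersections do not change. The bound $\VC(\cH)\leq d$ is also preserved, since every point of a shattered set of size at least $2$ lies in at least two members.

Let $\cH_K\defeq\{A\in\cH: K\subseteq A\}$, and choose $K\subseteq X$ maximizing $q^{-|K|}|\cH_K|$. The maximum is at least $|\cH|>q^{-\ell}$, which forces $|K|<\ell$. Thus $\cG\defeq\{A\setminus K: A\in\cH_K\}$ is a nonempty $\ell$-bounded system of nonempty sets, and $\VC(\cG)\leq d$. Maximality gives $|\cH_{K\cup T}|\leq q^{|T|}|\cH_K|$ for all $T\subseteq X\setminus K$, so a uniformly random member of $\cG$ is $q$-spread.

Color the points of $X$ independently and uniformly with $2r$ colors. Fewer than $r$ color classes contain a member of $\cG$, since adding $K$ to $r$ disjoint members of $\cG$ would give an $r$-sunflower in $\cH$. Each class has distribution $X_{1/(2r)}$, so taking expectations proves \eqref{eq:miss} for $p=1/(2r)$. Smaller $p$ follow by monotonicity.
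\end{proof}

It remains to count how many iterations of $\phi$ are needed.

\begin{maincopy}
Let $d\geq 2$. Every $\ell$-bounded set system $\cH$ with $\VC(\cH)\leq d$ and $|\cH|^{1/\ell}\geq 40\,r(\log d+\log^\ast\ell)$ contains an $r$-sunflower.
\end{maincopy}
\begin{proof}
Put $t\defeq\log^\ast\ell+\lceil 2\log d\rceil+2$ and $q\defeq 1/(8rt)$. For $y\geq 2$ we have $1+d^2y\leq 2^{2d-1}y\leq y^{2d}$, and hence $\phi(d^2y)\leq d^2\log y$. So the decreasing sequence $y_i\defeq\phi^i(\ell)/d^2$ starts at $y_0\leq\ell$ and satisfies $y_{i+1}\leq\log y_i$ as long as $y_i\geq 2$. It is therefore below $2$ after $\log^\ast\ell$ steps. Each further step at least halves it, so
\[
    \phi^t(\ell)\,\leq\,2d^2\cdot 2^{-\lceil 2\log d\rceil-2}\,\leq\,1/2.
\]

Since $t<5(\log d+\log^\ast\ell)$, we have $|\cH|>q^{-\ell}$. Suppose that $\cH$ has no $r$-sunflower, and take $\cG$ and $X$ from Lemma~\ref{lemma:reduce}. The union $W$ of $t$ independent samples from $X_{4q}$ has distribution $X_p$ with $p\leq 4qt=1/(2r)$. Theorem~\ref{theo:spread} gives $\P[W\notin\upset{\cG}]\leq\phi^t(\ell)\leq 1/2$, contradicting \eqref{eq:miss}.
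\end{proof}

\section{Removing the iterated logarithm: Proof of Theorem~\ref{theo:nostar}}\label{sec:nostar}

Above, it took $\log^\ast\ell$ rounds to bring the expected size down to $2d^2$. One round is enough if we use the smallest admissible $f$ in Lemma~\ref{lemma:shrink}. To show this we borrow two ideas: applying \eqref{eq:trace} to the set of likely points \cite[Lemmas 2.3 and 2.4]{GWXZ26}, and grouping traces by their probabilities \cite[Proposition 2.1]{Sha26}. Since Lemma~\ref{lemma:shrink} asks only for the mean of $f$, the tail bounds and $d$-th moment estimates of \cite{Sha26} are not needed.

\begin{lemma}\label{lemma:mean}
Let $0<q\leq 1/8$, and let $S$ be a $q$-spread random member of a set system $\cH$ with $\VC(\cH)\leq d$. For each fixed $B\in\cH$, put $M(B)\defeq\E\,(2q)^{-|S\cap B|}$. Then $\E\log M(S)\leq 4d^2$.
\end{lemma}
\begin{proof}
For $k\geq 1$, let $U_k\defeq\{x:\P[x\in S]>q^k\}$ and $m_k\defeq\E|S\cap U_k|$, so that $|U_k|\leq q^{-k}m_k$. By Jensen's inequality and \eqref{eq:trace},
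\[
    q^{-m_k}\,\leq\,(1+|U_k|)^d\,\leq\,q^{-kd}(1+m_k)^d.
\]
As $\log(1/q)\geq 3$ and $\log(1+x)\leq 2\log(1+\sqrt{x})\leq 3\sqrt{x}$, taking logarithms gives
\[
    m_k\,\leq\,kd+d\sqrt{m_k}\,\leq\,kd+(d^2+m_k)/2.
\]
Thus $1+m_k\leq 1+2kd+d^2\leq 4kd^2$.

Now fix $B$ and write $M(B)=\sum_T\P[S\cap B=T]\,(2q)^{-|T|}$. For each nonzero term there is a unique $k\geq 1$ with $q^k<\P[S\cap B=T]\leq q^{k-1}$. The lower bound shows that $T\subseteq U_k$, so $T\in\rest{\cH}{B\cap U_k}$. It also gives $|T|\leq k-1$, because $S$ is $q$-spread. The term is therefore at most $q^{k-1}(2q)^{1-k}=2^{1-k}$. With $z\defeq 2^{-1/d}\leq 1-1/(2d)$, the Sauer--Shelah lemma yields
\[
    M(B)^{1/d}\,\leq\,\Bigl(\sum_{k\geq 1}2^{1-k}\,(1+|B\cap U_k|)^d\Bigr)^{1/d}\,\leq\,\sum_{k\geq 1}z^{k-1}\,(1+|B\cap U_k|).
\]
Averaging over $B$ with the distribution of $S$, we obtain
\[
    \E\bigl[M(S)^{1/d}\bigr]\,\leq\,4d^2\sum_{k\geq 1}kz^{k-1}\,=\,\frac{4d^2}{(1-z)^2}\,\leq\,(2d)^4.
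\]
By Jensen's inequality, $\E\log M(S)\leq 4d\log(2d)\leq 4d^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:nostar}]
Put $t\defeq\lceil 2\log d\rceil+2$ and $q\defeq 1/(8r(t+2))$. Since $t+2<5\log(2d)$, we have $|\cH|>q^{-\ell}$. Suppose that $\cH$ has no $r$-sunflower, and take $\cG$, $X$, and a $q$-spread random member $S$ of $\cG$ from Lemma~\ref{lemma:reduce}. Let $W_0\sim X_{8q}$ and $W_1,\ldots,W_t\sim X_{4q}$ be independent of each other and of $S$.

Apply Lemma~\ref{lemma:shrink} to $\cG$ with $W=W_0$ and $f=\frac12\log M$. By Lemma~\ref{lemma:mean}, the resulting set $F$ has $\E|F|\leq 2d^2$. Condition on $W_0$, and use Observation~\ref{obs:repeat} and Theorem~\ref{theo:spread} together with $\phi^t(x)\leq 2^{-t}x$. After averaging over $W_0$, this gives
\[
    \P\bigl[W_0\cup W_1\cup\dots\cup W_t\notin\upset{\cG}\bigr]\,\leq\,2^{-t}\,\E|F|\,\leq\,1/2.
\]
The union has distribution $X_p$ with $p\leq 4q(t+2)=1/(2r)$, contradicting \eqref{eq:miss}.
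\end{proof}

\begin{thebibliography}{BBDFP24}

\bibitem[ALWZ21]{ALWZ21} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), no.~3.

\bibitem[BBDFP24]{BBDFP24} J.~Balogh, A.~Bernshteyn, M.~Delcourt, A.~Ferber, and H.~T.~Pham, \emph{Sunflowers in set systems with small VC-dimension}, arXiv:2408.04165.

\bibitem[Bel23]{Bel23} T.~Bell, \emph{The Park--Pham theorem with optimal convergence rate}, Electron. J. Combin. \textbf{30} (2023), no.~2.

\bibitem[BCW21]{BCW21} T.~Bell, S.~Chueluecha, and L.~Warnke, \emph{Note on sunflowers}, Discrete Math. \textbf{344} (2021), 112367.

\bibitem[CD26]{CD26} S.~Costa and S.~Della Fiore, \emph{Sunflowers and friends: new bounds via quasi-additivity}, arXiv:2612.41326.

\bibitem[ER60]{ER60} P.~Erd\H{o}s and R.~Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

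\bibitem[FPS23]{FPS23} J.~Fox, J.~Pach, and A.~Suk, \emph{Sunflowers in set systems of bounded dimension}, Combinatorica \textbf{43} (2023), 187--202.

\bibitem[FKNP21]{FKNP21} K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021), 475--495.

\bibitem[GWXZ26]{GWXZ26} G.~Ge, J.~Wang, Z.~Xu, and X.~Zhao, \emph{Bounded VC-dimension implies the Erd\H{o}s--Rado sunflower conjecture}, arXiv:2609.18995.

\bibitem[LWZ20]{LWZ20} S.~Lovett, K.~Wu, and J.~Zhang, \emph{Decision list compression by mild random restrictions}, Proc. 52nd ACM Symposium on Theory of Computing (2020).

\bibitem[MNSZ22]{MNSZ22} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347.

\bibitem[PP24]{PP24} J.~Park and H.~T.~Pham, \emph{A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. \textbf{37} (2024), 235--243.

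\bibitem[Rao20]{Rao20} A.~Rao, \emph{Coding for sunflowers}, Discrete Anal. (2020), Paper No.~2.

\bibitem[Sau72]{Sau72} N.~Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser.~A \textbf{13} (1972), 145--147.

\bibitem[Sha26]{Sha26} C.~Shangguan, \emph{Thresholds and spread in set systems of bounded VC-dimension}, arXiv:2609.30263.

\bibitem[She72]{She72} S.~Shelah, \emph{A combinatorial problem; stability and order for models and theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972), 247--261.

\bibitem[VC71]{VC71} V.~N.~Vapnik and A.~Ya.~Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. \textbf{16} (1971), 264--280.

\end{thebibliography}

\end{document}
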